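\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,microtype,tikz}
\usepackage[margin=31mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\la}{la}
\DeclareMathOperator{\lla}{lla}

\title{Counterexamples of large girth to the\\ List Linear Arboricity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The List Linear Arboricity Conjecture asserts that the linear arboricity and the list linear arboricity of a graph are equal, and are at most $\lceil(\Delta+1)/2\rceil$. We show that the equality is false. For every $k\ge2$, we construct bipartite graphs of maximum degree $2k$ and arbitrarily large girth with linear arboricity $k$ and list linear arboricity $k+1$. There are also planar counterexamples of maximum degree four. For multigraphs the gap is unbounded: a multigraph with linear arboricity $k$ can have list linear arboricity $k+\Omega(\sqrt k)$. The constructions adapt the rigid blocks behind the recent counterexamples to the List Total Colouring Conjecture.
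\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Multigraphs may have parallel edges but no loops, and two parallel edges count as a cycle. A \emph{linear forest} is a disjoint union of paths, and an edge colouring is \emph{linear} if each colour class is a linear forest.

The \emph{linear arboricity} $\la(G)$ is the smallest number of colours in a linear colouring of $G$. The \emph{list linear arboricity} $\lla(G)$ is the smallest $k$ such that, whenever each edge is given a list of $k$ colours, some linear colouring of $G$ takes the colour of each edge from its list.

Every graph of maximum degree $\Delta$ satisfies $\lceil\Delta/2\rceil\le\la(G)\le\lla(G)$, and Akiyama, Exoo and Harary~\cite{AEH} conjectured that $\la(G)\le\lceil(\Delta+1)/2\rceil$. Wu conjectured that lists never require additional colours. The following combination of the two statements was proposed by An and Wu in 1999; see~\cite{KP,SH} for the history.

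\begin{conjecture}[List Linear Arboricity Conjecture]\label{conj:llac}
For every graph $G$ of maximum degree $\Delta$,
$$
\la(G)=\lla(G)\le\left\lceil\frac{\Delta+1}{2}\right\rceil.
$$
\end{conjecture}

An and Wu~\cite{AW} verified Conjecture~\ref{conj:llac} for planar graphs with $\Delta\ge13$. Kim and Postle~\cite{KP} proved it asymptotically, and Lang and Postle~\cite{LP} showed that $\lla(G)\le\Delta/2+3\sqrt\Delta\log^4\Delta$ for large $\Delta$. Moreover, the analogous equality holds if we keep only one of the two conditions that define a linear forest. For forests this is a theorem of Seymour~\cite{Seymour}, and for subgraphs of maximum degree two it follows from Galvin's theorem~\cite{Galvin}.

We show that the equality fails when both conditions are imposed. Our starting point is Noel's counterexample~\cite{Noel} to the List Total Colouring Conjecture, together with its generalisation by Cames van Batenburg, Goedgebeur, Mazzuoccolo and Negrini~\cite{CGMN}. Their graphs consist of blocks which, when coloured from a single list, leave just one colour of that list free for the edges to other blocks. Incompatible lists are then placed along a subdivision of $K_4$. We take both this plan and the list assignment of Section~\ref{sec:lower} from~\cite{CGMN}. The main new ingredient is a block that behaves in this way for linear colourings. Related gadgets appear in Garami's counterexample for list colouring of two matroids~\cite{Garami}, which forces colour classes to be spanning trees, and in work of Wdowinski~\cite{Wdowinski}, which uses pendant parallel edges to use up degrees.

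The construction has two steps, the first of which produces a multigraph. Let $1\le m<k$. The \emph{block} $B_{k,m}$ has vertices $v_0,\ldots,v_7$. For $0\le i\le6$, the vertices $v_i$ and $v_{i+1}$ are joined by a set $F_i$ of parallel edges, where $|F_i|=k$ if $i$ is even and $|F_i|=k-m$ if $i$ is odd. In addition, $m$ parallel edges, called \emph{chords}, join $v_2$ to $v_5$. The vertices $v_1,v_3,v_6$ are the \emph{terminals} (see Figure~\ref{fig:block}).

Given a cubic graph $G$, take one block for each vertex and assign its three terminals, in any order, to the three edges at that vertex. For each edge of $G$, join the two terminals assigned to it by $m$ parallel edges, called \emph{connectors}. We write $M_{k,m}(G)$ for the resulting multigraph. Its \emph{standard colouring} uses the colours $1,\ldots,k$ on $F_i$ for even $i$, the colours $m+1,\ldots,k$ on $F_i$ for odd $i$, and the colours $1,\ldots,m$ on each set of parallel chords or connectors. We check in Section~\ref{sec:colouring} that this colouring is linear.

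\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\footnotesize,
  vertex/.style={circle,draw=black,fill=black,inner sep=1.7pt}]
\foreach \i in {0,...,7}{\coordinate (v\i) at (1.7*\i,0);}
\draw[line width=1.8pt] (v0)--node[above]{$k$}(v1);
\draw[line width=1pt]   (v1)--node[above]{$k-m$}(v2);
\draw[line width=1.8pt] (v2)--node[above,pos=0.6]{$k$}(v3);
\draw[line width=1pt]   (v3)--node[above]{$k-m$}(v4);
\draw[line width=1.8pt] (v4)--node[above,pos=0.4]{$k$}(v5);
\draw[line width=1pt]   (v5)--node[above]{$k-m$}(v6);
\draw[line width=1.8pt] (v6)--node[above]{$k$}(v7);
\draw (v2) to[bend left=60] node[above]{$m$} (v5);
\foreach \i in {1,3,6}{\draw[dashed] (v\i)--node[right,pos=0.75]{$m$}++(0,-1.2);}
\foreach \i in {0,...,7}{\node[vertex,label=below left:$v_{\i}$] at (v\i) {};}
\end{tikzpicture}
\caption{The block $B_{k,m}$, with edges labelled by their multiplicities. The dashed edges are the connectors at its three terminals.}
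\label{fig:block}
\end{figure}

The second step removes the parallel edges. A \emph{$k$-cell} is a graph together with a decomposition into $k$ Hamilton paths $Q_1,\ldots,Q_k$ whose $2k$ ends are distinct. We direct $Q_i$ from one end $s_i$ to the other end $t_i$, and we call these ends \emph{ports}. Deleting a vertex from a $2k$-regular graph that decomposes into Hamilton cycles gives a $k$-cell. In particular, $K_{2k}$ is a $k$-cell, by Walecki's decomposition of $K_{2k+1}$ (see~\cite{Alspach}).

Direct every monochromatic path in the standard colouring of $M_{k,1}(G)$. Replace each vertex $x$ by a $k$-cell $C_x$, and replace each edge of colour $i$ directed from $x$ to $y$ by an edge from the port $t_i$ of $C_x$ to the port $s_i$ of $C_y$. We call any graph obtained in this way an \emph{expansion} of $M_{k,1}(G)$. Each port receives at most one new edge, so expansions are simple.

Our main result is as follows.

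\begin{theorem}\label{thm:main}
Let $k\ge2$ and let $G$ be a cubic graph. Every expansion $S$ of $M_{k,1}(G)$ has maximum degree $2k$ and satisfies
$$
\la(S)=k\qquad\text{and}\qquad\lla(S)\ge k+1.
$$
For every $g\ge3$, the cells can be chosen so that $S$ has girth at least $g$ and $\lla(S)=k+1$. If $G$ is bipartite, then $S$ can in addition be chosen bipartite.
\end{theorem}

For example, taking $G=K_4$ and copies of $K_{2k}$ as cells gives a counterexample on $64k$ vertices. Theorem~\ref{thm:main} does not refute the upper bound in Conjecture~\ref{conj:llac}. If that bound holds, then the theorem is best possible: the bound forces $\la=\lla$ for odd $\Delta$ and allows a gap of only one for even $\Delta$, while equality is trivial for $\Delta\le2$.

Parallel edges allow a much larger gap.

\begin{theorem}\label{thm:multi}
There is a constant $\varepsilon>0$ such that, for every $k\ge2$, some multigraph $M$ of maximum degree $2k$ satisfies
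$$
\la(M)=k\qquad\text{and}\qquad\lla(M)>k+\varepsilon\sqrt k.
$$
\end{theorem}

Theorem~\ref{thm:main} follows from three propositions. Proposition~\ref{prop:colouring} in Section~\ref{sec:colouring} determines the linear arboricity, Proposition~\ref{prop:lower} in Section~\ref{sec:lower} gives an uncolourable list assignment, and Proposition~\ref{prop:upper} in Section~\ref{sec:upper} provides the cells of large girth and the upper bound. A reader who wants only the disproof of Conjecture~\ref{conj:llac} may stop after Section~\ref{sec:lower}. We prove Theorem~\ref{thm:multi} in Section~\ref{sec:multi}, and Section~\ref{sec:final} contains the planar examples and some open problems.

\section{A linear colouring with $k$ colours}\label{sec:colouring}

\begin{proposition}\label{prop:colouring}
Let $1\le m<k$ and let $G$ be a cubic graph. The standard colouring of $M_{k,m}(G)$ is linear. Both $M_{k,m}(G)$ and every expansion $S$ of $M_{k,1}(G)$ have maximum degree $2k$ and linear arboricity $k$.
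\end{proposition}

\begin{proof}
A colour $c>m$ forms the path $v_0v_1\cdots v_7$ in each block and appears on no connector. A colour $c\le m$ forms the three paths
$$
v_0v_1,\qquad v_3v_2v_5v_4,\qquad v_6v_7
$$
in each block. Each of them contains exactly one terminal, and this terminal is one of its ends. The connectors of colour $c$ therefore join these paths end to end in pairs. Hence the standard colouring is linear.

In $S$, give colour $i$ to the path $Q_i$ of every cell, and let the edges between cells keep their colours and directions. The class of colour $i$ in $S$ arises from the class of colour $i$ in $M_{k,1}(G)$, viewed as a spanning subgraph, by replacing each vertex with a directed path. So it is a disjoint union of directed paths.

Thus $M_{k,m}(G)$ and $S$ have linear arboricity at most $k$, and hence maximum degree at most $2k$. The vertex $v_2$ of a block has degree $2k$, as does any port of $S$ that has a neighbour in another cell. So both bounds are attained.
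\end{proof}

We call the orientation of $S$ used in this proof its \emph{standard orientation}. All its in-degrees and out-degrees are at most $k$.

\section{A lower bound of $k+1$ for the list linear arboricity}\label{sec:lower}

We begin with the rigidity of the block. Theorem~\ref{thm:main} needs only the case $m=1$ and $r=0$ of the next lemma; the general case is used in Section~\ref{sec:multi}.

\begin{lemma}\label{lem:block}
Let $1\le m<k$ and $r\ge0$, and let $L$ be a set of $k+r$ colours. Consider a linear colouring of $B_{k,m}$ with colours from $L$, and let $X$ be the set of colours on the chords. Then $|X|=m$, and at each terminal all but at most $3r$ colours of $L\setminus X$ appear on two edges.
\end{lemma}

\begin{proof}
Parallel edges receive distinct colours, so $|X|=m$. Let $N_i$ be the set of colours of $L$ that do not appear on $F_i$. Then $|N_i|=r$ for even $i$ and $|N_i|=m+r$ for odd $i$. For $j\in\{1,3,5\}$, the set
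$$
W_j=N_{j-1}\cup N_j\cup N_{j+1}
$$
therefore has at most $m+3r$ elements.

No colour appears three times at $v_2$ or at $v_5$, so $X\subseteq N_1\cup N_2$ and $X\subseteq N_4\cup N_5$. No colour forms a cycle $v_2v_3v_4v_5$, so $X\subseteq N_2\cup N_3\cup N_4$. Hence $X$ is contained in each of $W_1,W_3,W_5$, and $|W_j\setminus X|\le3r$ for $j\in\{1,3,5\}$.

Finally, a colour of $L$ outside $W_1$ appears on both $F_0$ and $F_1$, and thus twice at $v_1$. In the same way, a colour of $L$ outside $W_3$ appears twice at $v_3$, and a colour of $L$ outside $W_5$ appears twice at $v_6$.
\end{proof}

In an expansion of $M_{k,1}(G)$, we use the word \emph{block} for the subgraph induced by the eight cells that replace a copy of $B_{k,1}$. Chords and connectors keep their names. Given a linear colouring, we follow~\cite{CGMN} in speaking of the \emph{private colour} of a block, which here means the colour of its chord.

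\begin{corollary}\label{cor:private}
Consider a linear colouring of an expansion of $M_{k,1}(G)$ in which all edges of some block take their colours from a set $L$ of size $k$. If a connector incident with this block has its colour in $L$, then it has the private colour of the block.
\end{corollary}

\begin{proof}
A cell on $n$ vertices has $k(n-1)$ edges, and each colour appears on at most $n-1$ of them. So in each of the eight cells, every colour of $L$ forms a spanning tree, which must be a Hamilton path.

Contract each of these cells to a vertex. For a colour of $L$, this contracts subpaths of a linear forest and so leaves a linear forest. We obtain a linear colouring of $B_{k,1}$ in which each colour of $L$ appears at most twice at each vertex, even when the connectors are counted. By Lemma~\ref{lem:block} with $r=0$, every colour of $L$ other than the private colour already appears twice at each terminal inside the block.
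\end{proof}

With Corollary~\ref{cor:private} in place, the list assignment from~\cite[Section~3]{CGMN} applies. We include the argument for completeness.

\begin{proposition}\label{prop:lower}
Let $k\ge2$ and let $G$ be a cubic graph. Every expansion $S$ of $M_{k,1}(G)$ satisfies $\lla(S)\ge k+1$.
\end{proposition}

\begin{proof}
Take disjoint colour sets $A_0,A_1,A_2,A_3$ with $|A_1|=|A_2|=|A_3|=\lfloor k/2\rfloor$ and $|A_0|=k-2\lfloor k/2\rfloor$. For $i\in\{1,2,3\}$, the set
$$
L_i=(A_0\cup A_1\cup A_2\cup A_3)\setminus A_i
$$
has size $k$. As $3\lfloor k/2\rfloor\ge k$, we can also fix a set $L_4\subseteq A_1\cup A_2\cup A_3$ of size $k$.

By a theorem of Dirac~\cite{Dirac}, every graph of minimum degree at least three contains a subdivision of $K_4$. Fix one in $G$, with branch vertices $w_1,\ldots,w_4$ and with a path $P_{ij}$ joining $w_i$ to $w_j$ for all $i<j$. Giving a list to a block means giving it to all edges of the block. Giving a list to $P_{ij}$ means giving it to the connectors of the edges of $P_{ij}$ and to the blocks of its internal vertices. We give
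\begin{itemize}
\item the list $L_i$ to the block of $w_i$, for $1\le i\le4$;
\item the list $L_4$ to $P_{14}$, $P_{24}$ and $P_{34}$;
\item the list $L_1$ to $P_{23}$, the list $L_2$ to $P_{13}$ and the list $L_3$ to $P_{12}$.
\end{itemize}
All other edges of $S$ receive arbitrary lists of size $k$.

Assume that $S$ has a linear colouring from these lists. By Corollary~\ref{cor:private}, two consecutive connectors of $P_{ij}$ both carry the private colour of the block between them. Hence all connectors of $P_{ij}$ have one colour $c_{ij}$. Applying the corollary to the block of $w_4$ shows that $c_{14}=c_{24}=c_{34}$. Call this colour $c$. It lies in one of $A_1,A_2,A_3$, and since the rest of the argument is symmetric in these three sets, we may take $c\in A_1$.

Then $c\in L_2\cap L_3$, so Corollary~\ref{cor:private} shows that $c$ is the private colour of the blocks of both $w_2$ and $w_3$. The colour $c_{23}$ lies in $L_1\subseteq L_2\cup L_3$, so one more application of the corollary, at $w_2$ or at $w_3$, gives $c_{23}=c$. This is impossible, because $c\notin L_1$.
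\end{proof}

\section{A matching upper bound for long cells}\label{sec:upper}

This section completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:upper}
Let $k\ge2$ and $g\ge3$. There is a $k$-cell $C$ such that, for every cubic graph $G$, every expansion $S$ of $M_{k,1}(G)$ whose cells are copies of $C$ has girth at least $g$ and satisfies $\lla(S)\le k+1$. If $G$ is bipartite, then the terminals can be assigned so that $S$ is bipartite.
\end{proposition}

We first reduce the upper bound to the task of destroying directed cycles in the lists. The tool is the following theorem.

\begin{theorem}[Galvin~\cite{Galvin}]\label{thm:galvin}
If every edge of a bipartite multigraph of maximum degree at most $k$ has a list of at least $k$ colours, then the multigraph has a proper edge colouring from these lists.
\end{theorem}

We apply it after splitting each vertex in two, a standard device in the study of linear arboricity (see~\cite{Alon,Wdowinski}).

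\begin{corollary}\label{cor:directed}
Let $D$ be an oriented graph with all in-degrees and out-degrees at most $k$, and let every arc have a list of at least $k$ colours. Suppose that no colour belongs to the lists of all arcs of a directed cycle. Then $D$ can be coloured from these lists so that each colour class is a disjoint union of directed paths.
\end{corollary}

\begin{proof}
Form a bipartite graph with two vertices $x^+,x^-$ for each vertex $x$ of $D$ and an edge $x^+y^-$ for each arc from $x$ to $y$. Colour it by Theorem~\ref{thm:galvin}. In $D$, each colour class then has in-degrees and out-degrees at most one, so its components are directed paths or directed cycles. The hypothesis excludes the cycles.
\end{proof}

Starting from lists of size $k+1$, we can thus afford to delete one colour from each list. We will build a cell with so many layers that every colour which could form a directed cycle can be deleted in a layer of its own.

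The cell is obtained from voltage lifts (see~\cite{GT}). Let $H$ be an oriented multigraph, let $p$ be a prime and let $\alpha:E(H)\to\mathbb Z_p$. The \emph{lift} $H^\alpha$ has vertex set $V(H)\times\mathbb Z_p$. For each arc $e$ from $x$ to $y$ and each $j\in\mathbb Z_p$, it has an arc from $(x,j)$ to $(y,j+\alpha(e))$. The \emph{voltage} of a cycle of $H$, traversed in either direction, is the sum of $\alpha$ over its forward arcs minus the sum over its backward arcs. We use three facts.
\begin{itemize}
\item If $H$ is bipartite and $2k$-regular, then so is $H^\alpha$.
\item Since $p$ is prime, the arcs above a Hamilton cycle of non-zero voltage form a Hamilton cycle of $H^\alpha$.
\item A cycle of $H^\alpha$ projects to a closed walk of the same length that never uses an edge twice in succession. Such a walk contains a cycle, so the girth of $H^\alpha$ is at least that of $H$. If the two girths are equal, then a shortest cycle of $H^\alpha$ projects to a cycle of voltage zero.
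\end{itemize}

\begin{lemma}\label{lem:girth}
For all $k\ge2$ and $g\ge3$, some bipartite $2k$-regular graph of girth at least $g$ decomposes into $k$ Hamilton cycles.
\end{lemma}

\begin{proof}
The multigraph with two vertices and $2k$ parallel edges has all the required properties, except that its girth is two. Given any bipartite $2k$-regular multigraph $H$ with a decomposition into Hamilton cycles, orient it arbitrarily and let $p$ be a prime larger than the number of cycles of $H$. For a uniformly random $\alpha$, each cycle has voltage zero with probability $1/p$. So for some $\alpha$, no cycle has voltage zero. By the facts above, $H^\alpha$ has the same properties as $H$ and a larger girth. Repeating this step proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $H$ be the graph from Lemma~\ref{lem:girth}, let $n$ be its order, and orient it along its $k$ Hamilton cycles. Choose a prime $p\ge k(k+1)n+2$ and set $\alpha(e)=1$ for every arc $e$. Each of the $k$ Hamilton cycles has voltage $n$, which is non-zero in $\mathbb Z_p$. Hence $H^\alpha$ is a bipartite graph of girth at least $g$ that decomposes into $k$ directed Hamilton cycles. Call $V(H)\times\{j\}$ its \emph{layer} $j$, for $0\le j\le p-1$.

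Let $z$ be a vertex in layer $0$ and let $C=H^\alpha-z$. The Hamilton cycles become directed Hamilton paths, which make $C$ a $k$-cell. The ports are the neighbours of $z$; each $s_i$ lies in layer $1$ and each $t_i$ lies in layer $p-1$. Let $S$ be an expansion whose cells are copies of $C$.

We first check the girth. Any two ports have the common neighbour $z$ in $H^\alpha$, so their distance in $C$ is at least $g-2$. A cycle of $S$ either lies in one cell, or enters some cell at one port and leaves it at another. In both cases its length is at least $g$.

Next, suppose that $G$ is bipartite. By K\H{o}nig's theorem, its edges have a proper colouring with the three labels $1,3,6$. Assign to an edge with label $j$ the terminal $v_j$ at both of its ends. Let $\sigma:V(G)\to\{0,1\}$ be a proper colouring. Giving the vertex $v_j$ in the block of $u$ the colour $j+\sigma(u)\bmod2$ shows that $M_{k,1}(G)$ is bipartite. All ports of $C$ lie in the same class of its bipartition, so $S$ is bipartite too.

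It remains to colour $S$ from arbitrary lists of size $k+1$. In the standard orientation, an arc inside a cell goes from some layer $j$ to layer $j+1\bmod p$. Every other arc goes from layer $p-1$ of one cell to layer $1$ of another. It follows that every directed cycle contains an arc with its head in layer $1$ of some cell, and that the next $p-2$ arcs of the cycle have their heads in layers $2,\ldots,p-1$ of that same cell.

Fix a cell. At most $kn$ arcs of $S$ have their head in its layer $1$, so their lists contain at most $k(k+1)n\le p-2$ colours in total. Assign to each of these colours $c$ a different index $j(c)\in\{2,\ldots,p-1\}$, and delete $c$ from the list of every arc whose head is in layer $j(c)$ of the cell. Do this for all cells.

Each list loses at most one colour. Consider a directed cycle, and an arc of it whose head is in layer $1$ of some cell. Every colour $c$ in the list of this arc is now missing from the list of the arc by which the cycle reaches layer $j(c)$ of that cell. So Corollary~\ref{cor:directed} applies to the reduced lists and gives a linear colouring of $S$.
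\end{proof}

\section{An unbounded gap for multigraphs}\label{sec:multi}

With lists of size $k+r$, Lemma~\ref{lem:block} still passes a set of $m$ colours from block to block, but with an error of order $r$ at each step. To keep these errors from accumulating, we arrange the blocks along an expander. For a vertex set $W$, let $\partial W$ denote the set of edges with exactly one end in $W$.

\begin{theorem}[Bollob\'as~\cite{Bollobas}]\label{thm:expander}
There is a constant $0<h\le1$ such that, for every sufficiently large even $n$, some cubic graph on $n$ vertices satisfies $|\partial W|\ge h|W|$ for all vertex sets $W$ with $|W|\le n/2$.
\end{theorem}

We also need the fact that a random half of a set usually splits a given subset unevenly. We write $x_+=\max\{x,0\}$.

\begin{lemma}\label{lem:halves}
Let $m\ge100$ and $q\ge2m$, and let $Z\subseteq U$ be sets with $|Z|=2m$ and $|U|=2q$. If $T$ is a uniformly random $q$-subset of $U$, then
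$$
\mathbb E\,(m-|T\cap Z|)_+\ge\frac{\sqrt m}{32}.
$$
\end{lemma}

\begin{proof}
Put $\xi=m-|T\cap Z|$. Replacing $T$ by $U\setminus T$ shows that $\xi$ and $-\xi$ have the same distribution. We use the standard estimates $4^a/(2\sqrt a)\le\binom{2a}{a}\le4^a/\sqrt{2a}$ for $a\ge1$. They show that $\xi$ takes any given value with probability at most
$$
\binom{2m}{m}\binom{2q-2m}{q-m}\Big/\binom{2q}{q}\le\sqrt{\frac{q}{m(q-m)}}\le\sqrt{\frac2m}.
$$
Hence $|\xi|<\sqrt m/8$ with probability at most $(\sqrt m/4+1)\sqrt{2/m}<1/2$. By symmetry, $\xi\ge\sqrt m/8$ with probability at least $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $h$ be as in Theorem~\ref{thm:expander}, and put $\varepsilon=h/6000$ and $r=\lfloor\varepsilon\sqrt k\rfloor$. It suffices to find a multigraph $M$ of maximum degree $2k$ with $\la(M)=k$ and $\lla(M)\ge k+r+1$. If $r=0$, then Theorem~\ref{thm:main} provides one. So assume that $r\ge1$, and put $m=\lfloor k/2\rfloor$ and $q=k+r$. Then $m\ge100$ and $q\ge2m$.

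Take disjoint colour sets $L_1,L_2$ of size $q$, and let $U=L_1\cup L_2$. Let $H$ be a graph from Theorem~\ref{thm:expander} whose order $n$ is a multiple of $2\binom{2q}{q}$. Label its $3n/2$ edges $e$ with $q$-subsets $T_e$ of $U$, using every $q$-subset equally often. Let $H_1$ and $H_2$ be two copies of the graph obtained from $H$ by subdividing every edge once. For $e\in E(H)$, write $e_i$ for the vertex of $H_i$ that subdivides $e$. Adding all the edges $e_1e_2$ to $H_1\cup H_2$ gives a cubic graph $G$.

Let $M=M_{k,m}(G)$. By Proposition~\ref{prop:colouring}, it has maximum degree $2k$ and linear arboricity $k$. For $i\in\{1,2\}$, give the list $L_i$ to all blocks and connectors that come from $H_i$. Give the list $T_e$ to the connectors of the edge $e_1e_2$. Assume that $M$ has a linear colouring from these lists.

For $x\in V(G)$, let $X_x$ be the set of colours on the chords of the block of $x$. For $xy\in E(G)$, let $Y_{xy}$ be the set of colours on the connectors of $xy$. All these sets have size $m$. By Lemma~\ref{lem:block},
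\begin{equation}\label{eq:local}
|(Y_{xy}\cap L_i)\setminus X_x|\le3r\qquad\text{whenever }x\in V(H_i).
\end{equation}
On sets of size $m$ we use the metric $d(X,X')=|X\setminus X'|=\frac12|X\triangle X'|$. If $xy$ is an edge of $H_i$, then $Y_{xy}\subseteq L_i$, so \eqref{eq:local} gives $d(X_x,X_y)\le6r$.

Fix $i$, and identify $V(H)$ with the unsubdivided vertices of $H_i$. Then $d(X_u,X_v)\le12r$ for every $uv\in E(H)$. For a colour $c$, let $W_c=\{v\in V(H):c\in X_v\}$. The expansion property of $H$ gives $|W_c|(n-|W_c|)\le\frac nh|\partial W_c|$. Summing over all colours, we obtain
$$
\sum_{(u,v)\in V(H)^2}d(X_u,X_v)=\sum_c|W_c|(n-|W_c|)\le\frac nh\sum_{uv\in E(H)}2d(X_u,X_v)\le\frac{36rn^2}{h}.
$$
So one of the sets $X_u$, which we call $Z_i$, has the property that the average of $d(X_v,Z_i)$ over $v\in V(H)$ is at most $36r/h$. For an edge $e=uv$ of $H$, the triangle inequality gives
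$$
d(X_{e_i},Z_i)\le6r+\tfrac12\bigl(d(X_u,Z_i)+d(X_v,Z_i)\bigr).
$$
Since $H$ is regular, the average of $d(X_{e_i},Z_i)$ over $e\in E(H)$ is at most $6r+36r/h\le42r/h$.

Let $Z=Z_1\cup Z_2$, which is a subset of $U$ of size $2m$. For $e\in E(H)$, the $m$ colours of $Y_{e_1e_2}$ all lie in $T_e\subseteq L_1\cup L_2$. By~\eqref{eq:local}, all but at most $3r+d(X_{e_i},Z_i)$ of those in $L_i$ belong to $Z_i$. Therefore
$$
(m-|T_e\cap Z|)_+\le6r+d(X_{e_1},Z_1)+d(X_{e_2},Z_2).
$$
Average this inequality over $e\in E(H)$. As $T_e$ is then uniformly distributed and $m\ge k/4$, Lemma~\ref{lem:halves} yields
$$
\frac{\sqrt k}{64}\le\frac{\sqrt m}{32}\le6r+\frac{84r}{h}\le\frac{90r}{h}\le\frac{3\sqrt k}{200}.
$$
This is a contradiction, since $1/64>3/200$. Hence $\lla(M)\ge q+1=k+r+1$.
\end{proof}

\section{Final remarks}\label{sec:final}

For $k=2$ the construction can be carried out in the plane. The block has a plane drawing with all vertices on the outer face, so $M_{2,1}(G)$ is planar for every planar cubic graph $G$. At each vertex, add dummy half-edges until both colours of the standard colouring occur twice. Their cyclic order is then $1122$ or $1212$. The wheel with rim $abcd$ and hub $w$ realises both patterns as a $2$-cell: it decomposes into the paths $awdcb$ and $dabwc$, and also into the paths $abwdc$ and $bcwad$. Using such wheels as cells gives a planar expansion $S$ of maximum degree four with $\la(S)=2<\lla(S)$. For $G=K_4$ it has $160$ vertices. In particular, the result of An and Wu~\cite{AW} does not extend to all planar graphs.

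The equality also fails for digraphs, where the colour classes are required to be unions of disjoint directed paths, as in the work of Shi and Hu~\cite{SH}. Indeed, the colourings in Propositions~\ref{prop:colouring} and~\ref{prop:upper} respect the standard orientation, and the lower bound holds for any orientation. So the standard orientations of the graphs in Proposition~\ref{prop:upper} have linear arboricity $k$ and list linear arboricity $k+1$.

A block of the same kind cannot exist for proper edge colourings. If three edges leaving a block have the same colour, then exchanging two colours along an alternating path through the block recolours one of them and leaves another unchanged. Our method therefore does not apply directly to the List Edge-Colouring Conjecture.

Two problems are left open. The first is the remaining half of Conjecture~\ref{conj:llac}, namely whether $\lla(G)\le\lceil(\Delta+1)/2\rceil$ for every graph $G$. The second is the true size of the gap for multigraphs. Kahn~\cite{Kahn} proved that the chromatic index and the list chromatic index of multigraphs are asymptotically equal. We do not know whether $\lla(M)=(1+o(1))\la(M)$ for multigraphs $M$, or even whether the order $\sqrt k$ in Theorem~\ref{thm:multi} is best possible.

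\end{document}
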